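\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ACK}{\mathrm{ACK}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The sharp Bishop--Phelps--Bollob\'as theorem for $\G$-flat operators]{Peaking sets and the sharp Bishop--Phelps--Bollob\'as theorem for $\G$-flat operators}
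\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cascales, Guirao, Kadets and Soloviova proved a quantitative Bishop--Phelps--Bollob\'as theorem for $\G$-flat operators into Banach spaces with $\ACK_\rho$ structure. We find the best possible estimate in that theorem, for all $\rho\in[0,1)$, all $\eps\in(0,1)$ and both scalar fields. The estimate is attained by operators from $\ell_1$ into a space with property $\beta$, so it is also the exact Bishop--Phelps--Bollob\'as modulus for that class of range spaces. This settles questions of Kadets and Soloviova. The $\ACK_\rho$ structure is replaced by a strictly weaker condition, the existence of a $\rho$-peaking set, and the approximating operator is a rank-one perturbation of a multiple of the given one.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are non-zero Banach spaces over $\K=\R$ or $\C$, and $\T=\{\theta\in\K:|\theta|=1\}$. We write $B_X$ for the closed unit ball, $S_X$ for the unit sphere, and $L(X,Y)$ for the space of bounded operators. For $h\in X^*$ and $e\in Y$, the operator $x\mapsto h(x)e$ is denoted by $h\otimes e$. We put
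\[
\Pi(X,Y)=\{(u,S)\in S_X\times S_{L(X,Y)}:\norm{Su}=1\}.
\]

Following \cite{KS}, for $0<\eps<1$ let $\Phi(X,Y,\eps)$ be the infimum of those $d>0$ such that, whenever $x\in B_X$ and $T\in B_{L(X,Y)}$ satisfy $\norm{Tx}>1-\eps$, there is $(u,S)\in\Pi(X,Y)$ with $\max\{\norm{x-u},\norm{T-S}\}<d$. Allowing only $\norm{x}=\norm{T}=1$ gives the spherical modulus $\Phi^S\le\Phi$. The \emph{Bishop--Phelps--Bollob\'as property} of \cite{AAGM} says that these moduli tend to $0$ with $\eps$.

Bollob\'as \cite{Bol} established this property for $Y=\K$, and the bound $\sqrt{2\eps}$ for functionals appears in \cite{CKMMR}. The property holds for every $X$ when $Y$ has Lindenstrauss' property $\beta$ \cite{AAGM}. It holds for Asplund operators when $Y$ is a $C(K)$ space \cite{ACK} or a uniform algebra \cite{CGK}. Cascales, Guirao, Kadets and Soloviova unified these results as follows (see Definitions \ref{def:flat} and \ref{def:ACK} for the terminology).

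\begin{theo}[{\cite[Theorem 3.4]{CGKS}}]\label{theo:old}
Suppose that $Y$ has $\ACK_\rho$ structure with $1$-norming set $\G$, that $T\in S_{L(X,Y)}$ is $\G$-flat, and that $x_0\in S_X$ satisfies $\norm{Tx_0}>1-\eps$, where $0<\eps\le1/2$. Then some $(u,S)\in\Pi(X,Y)$ satisfies
\begin{equation}\label{eq:old}
\max\{\norm{x_0-u},\norm{T-S}\}<\sqrt{2\eps}\Bigl(1+\frac{2}{1-\rho+\sqrt{2\eps}}\Bigr).
\end{equation}
For simple $\ACK$ structure the right-hand side can be replaced by $\sqrt{2\eps}$.
\end{theo}

For real spaces $Y$ having property $\beta$ with parameter $\rho$, Kadets and Soloviova \cite[Theorem 2.1]{KS} proved
\begin{equation}\label{eq:KS}
\Phi(X,Y,\eps)\le\min\Bigl\{\sqrt{2\eps}\,\sqrt{\tfrac{1+\rho}{1-\rho}},\ 2\Bigr\}.
\end{equation}
For $\rho\ge1/2$ they gave an example with $\Phi^S\ge\min\{\sqrt{2\rho\eps/(1-\rho)},1\}$. They left open whether \eqref{eq:KS} is sharp, and whether the modulus is always at most $1$, even for $Y=\R$ \cite[Sections 3 and 5]{KS}.

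Later work has gone in other directions. Choi and Jung \cite{CJ} introduced the quasi-$\ACK$ structure, which gives density of norm-attaining operators but need not give the Bishop--Phelps--Bollob\'as property. Amrutam, Dey, Liu and Monika \cite{ADLM} obtained the bound $\sqrt{2\eps}$, $\eps<1/2$, for all operators into $C(L)$ when $L$ is extremally disconnected.

Our purpose is to give Theorem \ref{theo:old} its optimal form. For $0\le\rho<1$ and $0<\eps<1$ define
\begin{equation}\label{eq:M}
M_\rho(\eps)=\max\Bigl\{\min\{\sqrt{2\eps},1\},\ \sqrt{t^2+4t}-t\Bigr\},
\qquad t=\frac{\rho\min\{\eps,\rho\}}{1-\rho}.
\end{equation}
We prove that $M_\rho(\eps)$ can replace the right-hand sides of \eqref{eq:old} and \eqref{eq:KS} (Theorem \ref{theo:main}), and that no smaller number can (Theorem \ref{theo:sharp}). In particular, the parameter $\rho$ has no effect on the optimal bound if $\rho\le1/3$. For $\rho>1/3$ the optimal bound behaves like $2\sqrt{\rho\eps/(1-\rho)}$ as $\eps\to0$. Its largest value is $\max\{1,2\rho\}$, so the universal bound $1$ holds exactly when $\rho\le1/2$. The upper estimate needs only a $\rho$-peaking set in $Y^*$, a condition that involves no auxiliary operators on $Y$.

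Several ingredients come from earlier work. The form of the perturbation goes back to \cite{Lin} and is the one used for property $\beta$ in \cite{AAGM,KS}. Localization by flatness comes from \cite{ACK,CGKS}. Summing peak functions along nested neighbourhoods is an idea of Bishop \cite{Bis}. Our lower bound develops the examples on two-dimensional $\ell_1$ in \cite{CKMMR,KS}.

Section 2 recalls $\G$-flatness and proves the scalar estimate. Section 3 introduces peaking sets and contains the main theorem. In Section 4 we show that $\ACK_\rho$ spaces have peaking sets, give further examples, and show that the converse fails. Section 5 proves sharpness. Standard facts on Banach spaces can be found in \cite{FHHMZ}.

\section{$\G$-flat operators and the scalar lemma}

A set $\G\subset B_{Y^*}$ is \emph{$1$-norming} if $\norm{y}=\sup_{v\in\G}|v(y)|$ for all $y\in Y$. By an \emph{open} subset of $\G$ we mean a relatively $w^*$-open one.

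\begin{defi}[\cite{CGKS}]\label{def:flat}
An operator $T\in L(X,Y)$ is \emph{$\G$-flat} if, for every $r>0$, each non-empty open $U\subset\G$ contains a non-empty open set $V$ with $\diam T^*(V)<r$ in the norm of $X^*$.
\end{defi}

The $\G$-flat operators form a linear space. It contains the Asplund operators (those that factor through an Asplund space), and hence all finite-rank and weakly compact operators. If $\G$ is $w^*$-discrete, it is all of $L(X,Y)$. See \cite[Section 2]{CGKS}.

We use two classical facts about closed convex sets in a real Banach space \cite[Chapter 3]{Phe2}. The first is the Bishop--Phelps theorem: the functionals that attain their supremum on a given non-empty bounded closed convex set are norm dense. The second is the sum rule: if $C_1$ meets the interior of $C_2$ and $f$ attains its supremum over $C_1\cap C_2$ at $w$, then $f=p+q$, where $p$ and $q$ attain their suprema over $C_1$ and $C_2$, respectively, at $w$.

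\begin{lem}\label{lem:scalar}
Let $0<\eps<1$, $x\in B_X$, $f\in B_{X^*}$ and $\re f(x)>1-\eps$. Let $\min\{2\eps,1\}\le a<2$ and $\delta=\min\{2\eps/a,1\}$. Then for every $\eta>0$ there are $u\in S_X$ and $g\in S_{X^*}$ with
\[
|g(u)|=1,\qquad \norm{x-u}\le a,\qquad \norm{f-g}<\delta+\eta .
\]
\end{lem}

The case $a\ge2\eps$ is known; it goes back to Phelps \cite{Phe1}, see \cite[Lemma 2.3]{KS}. The new case is $1\le a<2\eps$, where we use the symmetry of $B_X\cap(x+B_X)$ about $x/2$. We prove both together.

\begin{proof}
By taking real parts we may assume that $\K=\R$. If $a<2\eps$, then $a\ge1$ and $\delta=1$, and it suffices to treat $a=1$. So either $a\ge2\eps$ or $a=1<2\eps$.

Let $D=B_X\cap(x+aB_X)$. By the Bishop--Phelps theorem there is $f_1\in B_{X^*}$ with $\norm{f-f_1}<\eta$ and $f_1(x)>1-\eps$ that attains its supremum over $D$ at some $w$. By the sum rule, $f_1=p+q$, where, with $P=\norm p$ and $Q=\norm q$,
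\[
p(w)=P,\qquad q(w-x)=aQ .
\]
Note that $p(w-x)\ge0$ and $P+Q>0$. It is enough to find $u,g$ as in the statement with $\norm{f_1-g}\le\delta$.

\emph{Case $a\ge2\eps$.} We have
\[
1-\eps<f_1(x)\le f_1(w)-aQ\le\min\{1,P+Q\}-aQ .
\]
Hence $Q<\eps/a$ and $1-P+Q<\eps+(2-a)Q\le2\eps/a=\delta$. As $\delta\le1$, this gives $P>0$, and so $\norm w=1$. Since $P\le1+Q$, also $P-1+Q\le2Q<\delta$. Take $u=w$ and $g=p/P$. Then $\norm{f_1-g}\le|1-P|+Q<\delta$.

\emph{Case $a=1<2\eps$.} Here $q(w)=Q+q(x)\ge0$, so
\[
P\le f_1(w)\le1,\qquad Q\le f_1(w-x)\le1 .
\]
If $P\ge Q$, take $u=w$ and $g=p/P$. Then $\norm{f_1-g}\le1-P+Q\le1$. If $Q>P$, take $u=x-w$ and $g=q/Q$. Then $g(u)=-1$, $\norm u=1$, $\norm{x-u}=\norm w\le1$, and $\norm{f_1-g}\le1-Q+P\le1$.
\end{proof}

\section{Peaking sets}

For $y\in Y$ and $U\subset Y^*$ write $\osc(y,U)=\sup_{v,v'\in U}|v(y)-v'(y)|$.

\begin{defi}\label{def:peak}
Let $0\le\rho<1$. A $1$-norming set $\G\subset B_{Y^*}$ is \emph{$\rho$-peaking} if for every non-empty open $U\subset\G$ and every $\gamma>0$ there are $v_0\in U$ and $e\in B_Y$ such that $|v_0(e)-1|<\gamma$ and, for all $y\in Y$ and $\lambda\in\K$,
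\begin{equation}\label{eq:peak}
\begin{split}
\norm{y+\lambda e}\le{}&\max\bigl\{|v_0(y)+\lambda|,\ \norm y+\rho|\lambda|\bigr\}\\
&+\osc(y,U)+\gamma(\norm y+|\lambda|).
\end{split}
\end{equation}
\end{defi}

The $1$-norming set of a space with $\ACK_\rho$ structure is $\rho$-peaking (Theorem \ref{theo:ACK}). Thus the next result applies in the setting of Theorem \ref{theo:old}.

\begin{theo}\label{theo:main}
Let $\G\subset B_{Y^*}$ be $\rho$-peaking and let $T\in B_{L(X,Y)}$ be $\G$-flat. Let $0<\eps<1$ and let $x_0\in B_X$ satisfy $\norm{Tx_0}>1-\eps$. Then for every $d>M_\rho(\eps)$ there is $(u,S)\in\Pi(X,Y)$ with
\[
\max\{\norm{x_0-u},\norm{T-S}\}<d .
\]
If $\eps\le1/2$, this also holds for $d=M_\rho(\eps)$. Moreover, $S$ can be taken of the form $(1-s)T+h\otimes e$ with $0<s<1$, $h\in X^*$ and $e\in Y$.
\end{theo}

In particular, $S$ belongs to every linear space of operators that contains $T$ and the rank-one operators. So $S$ is always $\G$-flat, which was not clear for the construction in \cite{CGKS}; see Remark 4.7 there.

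Two lemmas precede the proof. The first one turns the approximate peaks of Definition \ref{def:peak} into an exact peak adapted to $T$.

\begin{lem}\label{lem:exact}
Let $\G$ and $T$ be as in Theorem \ref{theo:main}, let $U\subset\G$ be non-empty and open, and let $0<\eta<1$. Then there are $y^*$ in the $w^*$-closure of $U$ and $e\in Y$ such that $y^*(e)=1$ and, with $f=T^*y^*$,
\begin{equation}\label{eq:exact}
\norm{Tx+\lambda e}\le\max\bigl\{|f(x)+\lambda|,\ (1+\eta)\norm x+(\rho+\eta)|\lambda|\bigr\}
\end{equation}
for all $x\in X$ and $\lambda\in\K$.
\end{lem}

\begin{proof}
Put $\gamma_n=2^{-n-4}\eta$ and $W_1=U$. Suppose that a non-empty open set $W_n\subset\G$ and vectors $e_k$, $k<n$, have been chosen. By flatness of $T$ and $w^*$-continuity of the $e_k$, there is a non-empty open $U_n\subset W_n$ with
\[
\diam T^*(U_n)\le\gamma_n,\qquad \osc(e_k,U_n)\le\gamma_n\quad(k<n).
\]
Definition \ref{def:peak}, applied to $U_n$ and $\gamma_n$, gives $v_n\in U_n$ and $e_n\in B_Y$. The open set $W_{n+1}=\{v\in U_n:|v(e_n)-1|<\gamma_n\}$ contains $v_n$, so the construction continues.

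By compactness, some $y^*$ lies in the $w^*$-closure of every $U_n$. The numbers $c_n=y^*(e_n)$ satisfy $|c_n-1|\le\gamma_n$; in particular $|c_n|\ge1/2$. Define
\[
E_0=0,\qquad E_n=\sum_{k=1}^n2^{-k}c_k^{-1}e_k,\qquad e=\lim_nE_n .
\]
Then $y^*(E_n)=1-2^{-n}$ and $y^*(e)=1$.

Fix $x$ and $\lambda$, and put $R=\norm x+|\lambda|$ and $N_n=\norm{Tx+\lambda E_n}$. For $n\ge1$ let $y=Tx+\lambda E_{n-1}$ and $\mu=2^{-n}\lambda/c_n$, so that $N_n=\norm{y+\mu e_n}$. We have
\begin{gather*}
\norm y\le2R,\qquad|\mu|\le R,\qquad|\mu-2^{-n}\lambda|\le\gamma_nR,\\
|v_n(y)-y^*(y)|\le\osc(y,U_n)\le2\gamma_nR .
\end{gather*}
Therefore \eqref{eq:peak} gives
\begin{equation}\label{eq:rec}
N_n\le\max\bigl\{|f(x)+(1-2^{-n})\lambda|,\ N_{n-1}+2^{-n}\rho|\lambda|\bigr\}+8\gamma_nR .
\end{equation}

Let $A=\max\{|f(x)+\lambda|,\ \norm x+\rho|\lambda|+\eta R\}$ be the right-hand side of \eqref{eq:exact}. We claim that
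\begin{equation}\label{eq:ind}
N_n\le A-2^{-n}\bigl(\rho|\lambda|+\tfrac12\eta R\bigr)\qquad(n\ge0).
\end{equation}
For $n=0$ this follows from $N_0\le\norm x$. Assume it for $n-1$. Then the second entry of the maximum in \eqref{eq:rec} is at most $A-2^{-n}(\rho|\lambda|+\eta R)$. The first entry obeys the same bound, since
\begin{align*}
|f(x)+(1-2^{-n})\lambda|&\le(1-2^{-n})|f(x)+\lambda|+2^{-n}\norm x\\
&\le(1-2^{-n})A+2^{-n}(A-\rho|\lambda|-\eta R).
\end{align*}
As $8\gamma_n=2^{-n}\eta/2$, we obtain \eqref{eq:ind}. Letting $n\to\infty$ gives \eqref{eq:exact}.
\end{proof}

The second lemma controls the vector and the operator separately. For $\delta>0$ put
\[
s_\rho(\delta)=\frac{\rho\delta}{1-\rho+\rho\delta},\qquad
\omega_\rho(\delta)=\max\{\delta,\ 2s_\rho(\delta)\}.
\]

\begin{lem}\label{lem:two}
Under the hypotheses of Theorem \ref{theo:main}, let $\min\{2\eps,1\}\le a<2$, $\delta=\min\{2\eps/a,1\}$ and $b>\omega_\rho(\delta)$. Then there is $(u,S)\in\Pi(X,Y)$, with $S=(1-s)T+h\otimes e$ and $0<s<1$, such that
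\[
\norm{x_0-u}\le a,\qquad\norm{T-S}<b .
\]
\end{lem}

\begin{proof}
Choose $s\in(s_\rho(\delta),1)$ with $2s<b$. The inequality $s>s_\rho(\delta)$ means that $\rho(s+(1-s)\delta)<s$. So there is $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
\delta+\eta<b,\qquad(\rho+\eta)\bigl(s+(1-s)(\delta+\eta)\bigr)\le s-\eta .
\end{equation}

Take $\eps'<\eps$ with $\norm{Tx_0}>1-\eps'$ and apply Lemma \ref{lem:exact} to the non-empty open set $U=\{v\in\G:|v(Tx_0)|>1-\eps'\}$. We obtain $y^*\in B_{Y^*}$, $e$ and $f=T^*y^*$ with $|f(x_0)|>1-\eps$. Replacing $(y^*,e)$ by $(\theta y^*,\bar\theta e)$, $\theta\in\T$, preserves \eqref{eq:exact} and the equality $y^*(e)=1$. Hence we may assume that $f(x_0)$ is real and exceeds $1-\eps$. Lemma \ref{lem:scalar} now gives $u\in S_X$ and $g\in S_{X^*}$ with $|g(u)|=1$, $\norm{x_0-u}\le a$ and $\norm{f-g}<\delta+\eta$. Define
\[
h=g-(1-s)f,\qquad S=(1-s)T+h\otimes e .
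\]
Since $h=sg+(1-s)(g-f)$, inequality \eqref{eq:eta} yields $(\rho+\eta)\norm h\le s-\eta$.

Let $x\in B_X$. Applying \eqref{eq:exact} to the vector $(1-s)x$ and the scalar $h(x)$, we get
\[
\norm{Sx}\le\max\{|g(x)|,\ (1+\eta)(1-s)+s-\eta\}\le1 .
\]
Also $y^*(Su)=g(u)$, so $\norm S=\norm{Su}=1$. Applying \eqref{eq:exact} to $-sx$ and $h(x)$, we get
\[
\norm{(S-T)x}\le\max\{|g(x)-f(x)|,\ (1+\eta)s+s-\eta\}\le\max\{\delta+\eta,2s\}.
\]
Hence $\norm{S-T}<b$.
\end{proof}

We record the elementary facts that link $\omega_\rho$ with $M_\rho$. With $t$ as in \eqref{eq:M}, let $2\sigma=\sqrt{t^2+4t}-t$. Then $\sigma$ is the root in $[0,1)$ of $\sigma^2/(1-\sigma)=t$. Hence $\sigma\le\rho$, with equality when $\eps\ge\rho$. For $\rho>0$ the equation for $\sigma$ can be rewritten as
\begin{equation}\label{eq:d0}
s_\rho(\delta_0)=\sigma,\qquad\text{where }\ \delta_0=\min\{\eps,\rho\}/\sigma .
\end{equation}
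Since $s_\rho$ is strictly increasing and $s_\rho(1)=\rho$, we have $\delta_0\le1$, with equality when $\eps\ge\rho$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $a=M_\rho(\eps)$. Then $\min\{2\eps,1\}\le a<2$. The number $\delta=\min\{2\eps/a,1\}$ satisfies $\delta\le\min\{\sqrt{2\eps},1\}\le a$. If $\rho>0$, then $\delta\le\delta_0$: this is clear for $\eps\ge\rho$, and otherwise $\delta\le2\eps/a\le\eps/\sigma=\delta_0$. So $2s_\rho(\delta)\le2\sigma\le a$, which is trivially true for $\rho=0$ as well. Thus $\omega_\rho(\delta)\le a<d$, and Lemma \ref{lem:two} applies with $b=d$.

The function $M_\rho$ is strictly increasing on $(0,1/2]$. Indeed, both entries of the maximum in \eqref{eq:M} increase strictly while $\eps\le\min\{\rho,1/2\}$, and for $\rho\le\eps\le1/2$ we have $M_\rho(\eps)=\sqrt{2\eps}$. So for $\eps\le1/2$ we may apply what has been proved with a slightly smaller $\eps$ and with $d=M_\rho(\eps)$.
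\end{proof}

\begin{rem}\label{rem:compare}
From $\sigma\le\sqrt t$ and $\sigma\le\rho$ we obtain
\[
M_\rho(\eps)\le\sqrt{2\eps}\,\max\Bigl\{1,\sqrt{\tfrac{2\rho}{1-\rho}}\Bigr\},
\qquad M_\rho(\eps)\le\max\{1,2\rho\}.
\]
So $M_\rho(\eps)$ is strictly smaller than the bound in \eqref{eq:KS} whenever $\rho>0$, and $M_\rho(\eps)=\min\{\sqrt{2\eps},1\}$ for $\rho\le1/3$. It is also strictly smaller than the bound in \eqref{eq:old}. To see this, put $r=\sqrt{2\eps}$. If $2\sigma>r$, then $\delta_0<r$, and so $2\sigma<2s_\rho(r)\le2r/(1-\rho+r)$.
\end{rem}

\section{Banach spaces with a peaking set}

We first check that Theorem \ref{theo:main} contains Theorem \ref{theo:old}.

\begin{defi}[{\cite[Definition 3.1]{CGKS}}]\label{def:ACK}
The space $Y$ has \emph{$\ACK_\rho$ structure} with $1$-norming set $\G\subset B_{Y^*}$ if for every non-empty open $U\subset\G$ and every $\gamma>0$ there are $V\subset U$, $v_0\in V$, $e_0\in S_Y$ and $F\in L(Y,Y)$ such that:
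\begin{enumerate}
\item[(I)] $\norm{Fe_0}=\norm F=1$;
\item[(II)] $v_0(Fe_0)=1$;
\item[(III)] $F^*v_0=v_0$;
\item[(IV)] each $w\in\G$ satisfies $|w(Fe_0)|\le\rho$ or $\norm{F^*w}+(1-\gamma)\norm{w-F^*w}\le1$;
\item[(V)] for each $w\in\G$, the distance from $F^*w$ to the absolutely convex hull of $V$ is less than $\gamma$;
\item[(VI)] $|v(e_0)-1|\le\gamma$ for all $v\in V$.
\end{enumerate}
The structure is \emph{simple} if the second alternative in (IV) always holds. This is a special case of $\ACK_0$ structure.
\end{defi}

\begin{theo}\label{theo:ACK}
If $Y$ has $\ACK_\rho$ structure with $1$-norming set $\G$, then $\G$ is $\rho$-peaking.
\end{theo}

\begin{proof}
Given $U$ and $\gamma$, take $V,v_0,e_0,F$ as above and put $e=Fe_0$. Then $\norm e=v_0(e)=1$. Fix $y\in Y$, $\lambda\in\K$ and $w\in\G$. If $|w(e)|\le\rho$, then $|w(y+\lambda e)|\le\norm y+\rho|\lambda|$.

Otherwise put $\tau=\norm{F^*w}\le1$. By (IV), $\norm{w-F^*w}\le1-\tau+2\gamma$. By (V) there is a finite sum $z=\sum_k\lambda_kv_k$ with $v_k\in V$, $\sum_k|\lambda_k|\le1$ and $\norm{F^*w-z}<\gamma$. Let $\varphi=\sum_k\lambda_k$. By (VI),
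\begin{gather*}
|\varphi|\le|z(e_0)|+\gamma\le\tau+2\gamma,\\
\bigl|z(y+\lambda e_0)-\varphi\,(v_0(y)+\lambda)\bigr|\le\osc(y,U)+\gamma|\lambda| .
\end{gather*}
Since $w(y+\lambda e)=(F^*w)(y+\lambda e_0)+(w-F^*w)(y)$, it follows that
\[
|w(y+\lambda e)|\le\tau|v_0(y)+\lambda|+(1-\tau)\norm y+\osc(y,U)+5\gamma(\norm y+|\lambda|).
\]
Taking the supremum over $w\in\G$ gives \eqref{eq:peak} with $5\gamma$ in place of $\gamma$.
\end{proof}

The following Urysohn-type condition is often easier to verify. It requires no multiplication and no control of the argument of the peak function.

\begin{pro}\label{pro:Ury}
Let $\G\subset B_{Y^*}$ be $1$-norming. Suppose that for every non-empty open $U\subset\G$ and every $\gamma>0$ there is $e\in B_Y$ with
\[
\sup_{v\in U}|v(e)|>1-\gamma,\qquad |v(e)|\le\rho+\gamma\quad(v\in\G\setminus U).
\]
Then $\G$ is $\rho$-peaking.
\end{pro}

\begin{proof}
Fix $U$, $\gamma$ and an integer $n\ge1/\gamma$. Put $U_1=U$. Given $U_k$, take $e_k$ as in the hypothesis and multiply it by an element of $\T$ so that the open set $U_{k+1}=\{v\in U_k:|v(e_k)-1|<\gamma\}$ is non-empty. Let $e=\frac1n\sum_{k=1}^ne_k$ and $v_0\in U_{n+1}$. Then $|v_0(e)-1|<\gamma$. For $w\in\G$,
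\[
|w(y+\lambda e_k)|\le
\begin{cases}
|v_0(y)+\lambda|+\osc(y,U)+\gamma|\lambda|&\text{if }w\in U_{k+1},\\
\norm y+(\rho+\gamma)|\lambda|&\text{if }w\notin U_k .
\end{cases}
\]
At most one index $k$ falls under neither case, and for it $|w(y+\lambda e_k)|\le\norm y+|\lambda|$. Averaging over $k$ gives \eqref{eq:peak} with $2\gamma$ in place of $\gamma$.
\end{proof}

Recall that $Y$ has \emph{property $\beta$ with parameter $\rho$} if there are $y_\alpha\in S_Y$ and $y^*_\alpha\in S_{Y^*}$, $\alpha\in\Lambda$, such that $\{y^*_\alpha\}$ is $1$-norming, $y_\alpha^*(y_\alpha)=1$, and $|y^*_{\alpha'}(y_\alpha)|\le\rho$ for $\alpha'\ne\alpha$. The set $\{y_\alpha^*\}$ satisfies the hypothesis of Proposition \ref{pro:Ury}. It is $w^*$-discrete, so every operator is flat with respect to it. Theorem \ref{theo:main} therefore gives the following.

\begin{cor}\label{cor:beta}
If $Y$ has property $\beta$ with parameter $\rho$, then $\Phi(X,Y,\eps)\le M_\rho(\eps)$ for every $X$ and every $\eps\in(0,1)$. In particular, $\Phi(X,\K,\eps)\le\min\{\sqrt{2\eps},1\}$.
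\end{cor}

For function spaces we apply Proposition \ref{pro:Ury} to the set of evaluation functionals $\ev_t$.

\begin{cor}\label{cor:fun}
Let $Y$ be a closed subspace of $C(K)$, where $K$ is compact. Suppose that for every non-empty open $W\subset K$ and every $\gamma>0$ there is $e\in B_Y$ with $\sup_W|e|>1-\gamma$ and $|e|\le\rho+\gamma$ outside $W$. Then the conclusion of Theorem \ref{theo:main} holds for every Asplund operator $T\in B_{L(X,Y)}$, and $S$ is an Asplund operator too.
\end{cor}

For instance, this applies with $\rho=0$ to every closed subspace of finite codimension in $C(K)$ when $K$ is a compact Hausdorff space without isolated points. Indeed, the continuous functions vanishing outside $W$ then form an infinite-dimensional space, which meets $Y$ non-trivially.

The next result shows that our hypothesis is strictly weaker than that of Theorem \ref{theo:old}.

\begin{theo}\label{theo:strict}
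Let $\Delta$ be the Cantor set and $0<\rho<1$. There is an equivalent norm on $C(\Delta)$ for which this space has a $\rho$-peaking set but has no $\ACK_{\rho'}$ structure for any $\rho'\in[0,1)$.
\end{theo}

\begin{proof}
Equip $\Delta=\{0,1\}^{\N}$ with the uniform product measure $m$. For a cylinder $I$, obtained by fixing an initial segment of coordinates, let $h_I$ be the Haar function: it equals $1$ and $-1$ on the two halves of $I$, and $0$ elsewhere. Put $d_I(y)=m(I)^{-1}\int yh_I\,dm$. Then $d_I(h_I)=1$, $d_I(h_J)=0$ for $J\ne I$, and $d_I(\mathbf 1)=0$. Let $Y$ be $C(\Delta)$ with the equivalent norm
\[
\norm y=\max\bigl\{\norm y_\infty,\ \rho^{-1}\sup\nolimits_I|d_I(y)|\bigr\},
\]
and let $\G$ consist of all the functionals $\ev_t$ and $\rho^{-1}d_I$.

Fix an integer $n\ge\rho^{-2}$. Let $I_k(t)$ be the cylinder of depth $k$ containing $t$, and define
\[
p_{t,k}=\frac1n\sum_{i=k}^{k+n-1}h_{I_i(t)}(t)\,h_{I_i(t)} .
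\]
Then $p_{t,k}(t)=\norm{p_{t,k}}=1$, the function $p_{t,k}$ vanishes outside $I_k(t)$, and $\rho^{-1}|d_I(p_{t,k})|\le\rho$ for all $I$. Thus the hypothesis of Proposition \ref{pro:Ury} holds: take $e=\rho h_I$ if $U$ contains $\rho^{-1}d_I$, and $e=p_{t,k}$ with $k$ large if $U$ contains $\ev_t$. So $\G$ is $\rho$-peaking.

By uniform continuity, $d_I(y)\to0$ as the depth of $I$ grows. Hence $Y$ embeds isometrically in $C(\Delta)\oplus_\infty c_0$, and every $v\in B_{Y^*}$ can be written as
\begin{equation}\label{eq:rep}
v=\mu+\rho^{-1}\sum\nolimits_Ib_Id_I,\qquad\norm\mu+\sum\nolimits_I|b_I|\le1,
\end{equation}
where $\mu$ is a measure. If $v(p_{t,k})=1$ for all $k$, then all $b_I$ vanish and $\mu$ is concentrated on every $I_k(t)$, so $v=\ev_t$. Thus each $\ev_t$ is an extreme point of $B_{Y^*}$.

Suppose that $Y$ has $\ACK_{\rho'}$ structure with some $1$-norming set $\G'$. By Milman's converse to the Krein--Milman theorem, each $\ev_t$ lies in the $w^*$-closure of $\T\G'$. Let $0<\gamma<\min\{1/2,1-\rho'\}$, and take $V,v_0,e_0,F$ from Definition \ref{def:ACK} for $\gamma$ and the non-empty open set $U=\{v\in\G':|v(\mathbf 1)|>1-\gamma\}$. For $v\in U$ we have $\norm\mu>1-\gamma$ in \eqref{eq:rep}, so $|v(y)|\le\norm y_\infty+\gamma\norm y$. By (V),
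\begin{equation}\label{eq:Fsmall}
\norm{Fy}\le\norm y_\infty+2\gamma\norm y\qquad(y\in Y).
\end{equation}

Applying \eqref{eq:rep} to $v_0$, for which $\mu\neq0$, we see from (I) and (II) that $\norm{Fe_0}_\infty=1$. So $|Fe_0|>1-\gamma$ on some cylinder $I$. If $w\in\T\G'$ and $|w(Fe_0)|>1-\gamma$, then $\norm{F^*w}>1-\gamma$, and (IV) gives $\norm{w-F^*w}\le2\gamma$. Passing to $w^*$-limits, we get $|y(t)-(Fy)(t)|\le2\gamma\norm y$ for all $t\in I$ and $y\in Y$. For the unit vector $y=\rho h_I$ this implies $|d_I(Fy)|\ge\rho-2\gamma$. Together with \eqref{eq:Fsmall} we obtain
\[
1-2\gamma/\rho\le\norm{Fy}\le\rho+2\gamma,
\]
which is false for small $\gamma$.
\end{proof}

\section{Sharpness of the estimates}

\begin{theo}\label{theo:sharp}
For each $\rho\in[0,1)$ and each scalar field there is a Banach space $Y_\rho$, having property $\beta$ with parameter $\rho$, such that
\[
\Phi^S(\ell_1,Y_\rho,\eps)=\Phi(\ell_1,Y_\rho,\eps)=M_\rho(\eps)\qquad(0<\eps<1).
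\]
The lower bound is already given by operators of finite rank.
\end{theo}

Property $\beta$ with parameter $\rho$ implies $\ACK_\rho$ structure \cite[Theorem 4.9]{CGKS}. So $M_\rho$ is optimal in the original setting of Theorem \ref{theo:old} as well.

We first construct the space. Let $0<\rho<1$ and fix an integer $N_0\ge1+1/\rho$. Let $\Lambda$ be the set of finite words, including the empty word $\varnothing$, in the letters $(N,i)$, where $N\ge N_0$ and $1\le i\le N$. We write $\alpha(N,i)$ for the word $\alpha$ followed by the letter $(N,i)$. Let $Y_\rho$ be the closed subspace of $\ell_\infty(\Lambda)$ defined by the equations
\begin{equation}\label{eq:tree}
\frac1N\sum_{i=1}^Ny\bigl(\alpha(N,i)\bigr)=\rho\,y(\alpha)\qquad(\alpha\in\Lambda,\ N\ge N_0).
\end{equation}
For $\rho=0$ we put $\Lambda=\{\varnothing\}$ and $Y_0=\ell_\infty(\Lambda)=\K$.

\begin{lem}\label{lem:beta}
The space $Y_\rho$ has property $\beta$ with parameter $\rho$.
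\end{lem}

\begin{proof}
We may assume that $\rho>0$. Take $y_\alpha^*(y)=y(\alpha)$; these functionals form a $1$-norming set. Let $\chi_\alpha\in\ell_\infty(\Lambda)$ equal $\rho^l$ on the words obtained by appending $l\ge0$ letters to $\alpha$, and $0$ on all other words. Then $y_\varnothing=\chi_\varnothing$ satisfies all the equations \eqref{eq:tree}. The function $\chi_{\alpha(N,i)}$ satisfies all of them except the one indexed by $\alpha$ and $N$, where the left side exceeds the right by $1/N$. Hence
\[
y_{\alpha(N,i)}=\chi_{\alpha(N,i)}-\frac1{N-1}\sum_{i'\ne i}\chi_{\alpha(N,i')}
\]
belongs to $Y_\rho$. The summands have disjoint supports, and $1/(N-1)\le\rho$. So each $y_\alpha$ equals $1$ at $\alpha$ and has modulus at most $\rho$ elsewhere.
\end{proof}

The idea of the next lemma is to place $n$ vectors in $B_{Y_\rho}$ so that each face $\{y\in B_{Y_\rho}:y(\alpha)=\theta\}$, $\theta\in\T$, is far from all but a bounded number of them.

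\begin{lem}\label{lem:lower}
Let $\eps,\delta,q\in(0,1)$ satisfy $q\delta<\eps$. Then there are $x_0\in S_{\ell_1}$ and a finite-rank $T\in S_{L(\ell_1,Y_\rho)}$ with $\norm{Tx_0}>1-\eps$ such that every $(u,S)\in\Pi(\ell_1,Y_\rho)$ satisfies
\[
\norm{x_0-u}\ge2q\qquad\text{or}\qquad\norm{T-S}\ge\omega_\rho(\delta).
\]
\end{lem}

\begin{proof}
Put $c=1-\delta$ and take $k\ge1$ with $\rho^k\le c$. Choose $q'\in(q,1)$ with $q'\delta<\eps$, and then $n$ with $q'(n-k)/n\ge q$.

\emph{Step 1: vectors $z_1,\dots,z_n\in B_{Y_\rho}$.} Put $z_j(\varnothing)=c$. For $\rho=0$ this defines $z_j$. For $\rho>0$, fix a sequence $(j_N,\theta_N)_{N\ge N_0}$ in $\{1,\dots,n\}\times\T$ that clusters at every point of this set, and put $m_N=\lfloor N(1-\rho c)/2\rfloor$. Suppose that $z_j(\alpha)$ has been defined. If $j_N=j$ and $|z_j(\alpha)|\le c$, let
\[
z_j\bigl(\alpha(N,i)\bigr)=
\begin{cases}
-\theta_N&\text{for }i\le m_N,\\[1mm]
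\dfrac{N\rho\,z_j(\alpha)+m_N\theta_N}{N-m_N}&\text{for }i>m_N .
\end{cases}
\]
Otherwise let $z_j(\alpha(N,i))=\rho\,z_j(\alpha)$ for all $i$. The equations \eqref{eq:tree} hold by construction, and $\norm{z_j}\le1$ because $N\rho c+m_N\le N-m_N$.

Let $J_\alpha=\{j:|z_j(\alpha)|>c\}$. Suppose that none of the last $k$ letters $(N,i)$ of $\alpha$ (none of its letters, if $\alpha$ is shorter) has $j_N=j$. Then $|z_j(\alpha)|\le\max\{\rho^k,c\}=c$. Consequently,
\begin{equation}\label{eq:few}
|J_\alpha|\le k\qquad(\alpha\in\Lambda).
\end{equation}

\emph{Step 2: distance to the faces.} We claim that for $y\in B_{Y_\rho}$, $\alpha\in\Lambda$ and $j\notin J_\alpha$,
\begin{equation}\label{eq:far}
\norm{y-z_j}\ge\bigl(|y(\alpha)|-c\bigr)\max\Bigl\{1,\frac{2\rho}{1-\rho c}\Bigr\}.
\end{equation}
Write $D=\norm{y-z_j}$ and $y(\alpha)=r\theta$, where $r\ge0$ and $\theta\in\T$. Evaluation at $\alpha$ gives $D\ge r-c$, which settles the case $\rho=0$. Let $\rho>0$ and $j_N=j$. Then $\re\bar\theta_N\,y(\alpha(N,i))$ is at most $D-1$ for $i\le m_N$, and at most $1$ for the other $i$. By \eqref{eq:tree},
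\[
\rho r\re(\bar\theta_N\theta)\le1-\frac{m_N}N(2-D).
\]
Let $N\to\infty$ along a subsequence with $j_N=j$ and $\theta_N\to\theta$. We obtain $\rho r\le1-\frac12(1-\rho c)(2-D)$, that is, $D\ge2\rho(r-c)/(1-\rho c)$. This proves \eqref{eq:far}. For $|y(\alpha)|=1$ the right-hand side of \eqref{eq:far} is exactly $\omega_\rho(\delta)$.

\emph{Step 3: the operator.} Let $(e_j)_{j\ge0}$ be the canonical basis of $\ell_1$. Define $Te_0=y_\varnothing$ (with $y_\varnothing=1$ if $\rho=0$), $Te_j=z_j$ for $1\le j\le n$, and $Te_j=0$ for $j>n$. Put
\[
x_0=(1-q')e_0+\frac{q'}n\sum_{j=1}^ne_j .
\]
Then $\norm T=\norm{x_0}=1$ and $(Tx_0)(\varnothing)=1-q'\delta>1-\eps$.

Let $(u,S)\in\Pi(\ell_1,Y_\rho)$ satisfy $\norm{T-S}<\omega_\rho(\delta)$. By \eqref{eq:far} there is $r_0<1$ such that $|(Se_j)(\alpha)|\le r_0$ whenever $\alpha\in\Lambda$ and $j\in\{1,\dots,n\}\setminus J_\alpha$. Let $J=\{j\in\{1,\dots,n\}:u_j\ne0\}$. If $|J|>k$, then by \eqref{eq:few} the set $J\setminus J_\alpha$ is non-empty for every $\alpha$, and so
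\[
\norm{Su}=\sup_\alpha|(Su)(\alpha)|\le1-(1-r_0)\min_{j\in J}|u_j|<1,
\]
a contradiction. Thus $|J|\le k$, and $u$ vanishes on a set of coordinates on which $x_0$ has mass at least $q'(n-k)/n\ge q$. Since $u$ and $x_0$ are unit vectors of $\ell_1$, it follows that $\norm{x_0-u}\ge2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Lemma \ref{lem:beta} and Corollary \ref{cor:beta} give $\Phi^S\le\Phi\le M_\rho$. By Lemma \ref{lem:lower} and continuity of $\omega_\rho$,
\[
\Phi^S(\ell_1,Y_\rho,\eps)\ge\min\{2q,\omega_\rho(\delta)\}
\qquad\text{whenever }q,\delta\in(0,1]\text{ and }q\delta\le\eps .
\]
The choice $\delta=2q=\min\{\sqrt{2\eps},1\}$ gives $\Phi^S\ge\min\{\sqrt{2\eps},1\}$. For $\rho>0$, the choice $q=\sigma$, $\delta=\delta_0$ gives $\Phi^S\ge2\sigma$ by \eqref{eq:d0}. Together these yield $\Phi^S\ge M_\rho(\eps)$.
\end{proof}

\begin{rem}
Lemma \ref{lem:two} is also sharp for each admissible value of $a$. Let $a$ and $\delta$ be as in that lemma, and let $b<\omega_\rho(\delta)$. Choose $\delta'\in(0,\delta)$ with $\omega_\rho(\delta')>b$, and then $q\in(a/2,1)$ with $q\delta'<\eps$. Lemma \ref{lem:lower} provides a pair $(x_0,T)$ for which no $(u,S)\in\Pi(\ell_1,Y_\rho)$ satisfies both $\norm{x_0-u}\le a$ and $\norm{T-S}\le b$.
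\end{rem}

\begin{rem}
Flatness cannot be omitted from Theorem \ref{theo:main}. The space $C[0,1]$ has a $0$-peaking set, but the norm-attaining operators from $L_1[0,1]$ into $C[0,1]$ are not dense \cite{Sch}. For particular range spaces flatness may be unnecessary, as \cite{ADLM} shows. We do not know whether every space with the Bishop--Phelps--Bollob\'as property for Asplund operators from all domains has a $\rho$-peaking set for some $\rho<1$.
\end{rem}

\end{document}
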